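\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbf F}
\newcommand{\ev}{\mathbf e}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Physical measures in Excitation-Inhibition Networks]
{Physical measures in Excitation-Inhibition Networks: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
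Tanzi and Young studied networks in which an Anosov flow excites finitely many circle flows and is slowed down by them in return. They proved that these networks have physical measures with the SRB property. Their proof uses Lyapunov charts, fiber entropy, and the converse to the entropy formula for maps with singularities. We give a short proof that needs none of these. Counting the pieces of an iterated curve shows that the inhibitory coordinates contract on average. The physical property then follows from Fubini's theorem, and the SRB property from the pigeonhole principle. Networks of all sizes are treated at once, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

To describe a dissipative chaotic system statistically, one looks for an invariant measure that governs a set of orbits of positive volume. The usual candidates are SRB measures, and there are two common ways to recognize them. One follows the densities of measures carried by iterated unstable disks. The other computes the entropy and applies the theorem of Ledrappier and Young \cite{L,LY}. When hyperbolicity is nonuniform and the system has discontinuities, both rest on a substantial theory \cite{P,KS}. It is natural to ask how much of that theory a given model requires.

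In this paper we consider the Excitation-Inhibition networks of Tanzi and Young \cite{TY}. Their return maps are discontinuous skew products over a toral automorphism. The proof in \cite{TY}, written out for two inhibitory components, first produces an invariant measure with negative fiber exponents. It then introduces Lyapunov charts, adapts \cite{RW} to show that the fiber measures are atomic, and computes the entropy by the Abramov--Rokhlin formula. An extension of \cite{L,LY} to maps with singularities gives the SRB property, from which the physical property is deduced.

We replace this chain by one observation. Contraction on average places a trapping ball, within the fiber, around almost every point. Take two typical points above the same unstable line of the base. If their backward orbits visit a certain small set simultaneously infinitely often, the trapping balls force them onto the same unstable manifold. Each orbit visits that set with the same positive frequency, so \emph{the typical points above an unstable line lie on finitely many unstable manifolds}. The measure projects to Lebesgue measure, so its conditional measures on these manifolds have densities. No entropy or distortion estimate is involved.

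The preliminary estimate also becomes shorter. By cutting iterated curves at a few extra points, we keep every piece inside a product of half circles. This removes the need to classify jumps and to estimate the winding of monotone lifts, and it works for any number of components.

Several ideas below come from earlier work. From \cite{TY} we take the construction of the measure from an iterated curve, the comparison of the number of cuts with the expansion rate, and the two-case argument for the slope bound \eqref{eq:steep}. Trapping balls of slowly varying radius are a rudimentary form of Pesin's charts \cite{P}. The pigeonhole argument is a relative of those by which negative exponents are shown to give finitely many atoms \cite{K,LJ,RW}; here it is applied to points in different fibers. Unstable manifolds are built by the sequence space method of Perron and Irwin \cite{I}. The closest general result is the invariance principle \cite{AV,TaY}, by which nonpositive fiber exponents imply invariance under unstable holonomies. It concerns smooth fiber maps and is proved by entropy arguments. None of these results is invoked in our proofs.

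\section{Model description}

\subsection{Overview}

The model is that of \cite{TY}. Once in each cycle, an Anosov flow rotates each of $N$ circles by an amount depending on its own state. For the rest of the cycle the circle coordinates relax toward a sink. Those lying in a designated half circle slow the Anosov flow, and so lengthen the relaxation time of all the circles.

\subsection{The flow and its return map}\label{sec:model}

Let $\T=\R/\Z$. We use the maximum norm $|\cdot|$ on $\R^k$ and the distance it induces on $\T^k$.

\medskip\noindent
A. \emph{The excitatory environment.} Let $A$ be a hyperbolic automorphism of $\T^2$ with expanding eigenvalue $\Lambda=e^\lambda$ and corresponding eigenvector $\ev=(1,\alpha)$. The slope $\alpha$ is irrational. Points of $\T^2$ are written $\omega=(x,y)$, and the sets $\omega+\R\ev$ are called \emph{unstable lines}. Let $M_f$ be $\T^2\times[0,1]$ with $(\omega,1)$ glued to $(A\omega,0)$.

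\medskip\noindent
B. \emph{The inhibitory components.} For $1\le i\le N$, let $g_i^t$ be the flow of a $C^2$ vector field $V_i$ on $\T$ whose only zeros are a hyperbolic sink at $0$ and a hyperbolic source at $\frac12$. The phase space is $M=M_f\times\T^N$, with coordinates $(\omega,w,z)$. The choice of smooth Riemannian metric on $M$ does not matter.

\medskip\noindent
C. \emph{The coupling.} Let $r=(r_1,\dots,r_N)$, where each $r_i:\T\to\T$ is an orientation preserving $C^2$ local diffeomorphism of degree at most $\kappa$. Let $\hat r_i:[0,1)\to\R$ be its lift with $\hat r_i(0)\in[0,1)$. Fix $b\in(0,1)$ and an increasing function $\Phi:\{0,\dots,N\}\to[0,1)$ with $\Phi(0)=0$. The flow $\F^t$ is given by $\dot\omega=0$ and
\[
\begin{array}{lll}
\dot w=1, & \dot z_i=\hat r_i(x)/b & \text{for } 0\le w<b,\\[3pt]
\dot w=1-\Phi(k(z)),\quad & \dot z_i=V_i(z_i) & \text{for } b\le w<1,
\end{array}
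\]
where $k(z)=\#\{i:z_i\in(\frac12,1)\}$.

\medskip\noindent
D. \emph{The return map.} Since $k(z)$ is constant during the second phase, that phase lasts for the time
\[
\tau(z)=\frac{1-b}{1-\Phi(k(z))}\in[1-b,\tau_{\max}],\qquad \tau_{\max}=\frac{1-b}{1-\Phi(N)}.
\]
The return map to $\Sigma=\{w=b\}\cong\T^2\times\T^N$ is
\[
T(\omega,z)=\big(A\omega,\ G(z)+r(A\omega)\big),\qquad G(z)=\big(g_i^{\tau(z)}(z_i)\big)_{i=1}^N,
\]
where $r(\omega)$ means $r(x)$. We write $\pi(\omega,z)=\omega$.

Let $S=\{z: z_i\in\{0,\frac12\}\text{ for some }i\}$, and call the $2^N$ components of $\T^N\setminus S$ \emph{cells}. The function $\tau$ is constant on each cell. The map $G$ preserves each cell and each level set of $\tau$, so $T$ is a bijection pieced together from finitely many $C^2$ diffeomorphisms. Off $S$, the matrix $DG$ is diagonal, with norm
\[
L(z)=\max_i\,\big(g_i^{\tau(z)}\big)'(z_i).
\]
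This function is bounded away from $0$ and $\infty$.

Every point of $M$ is uniquely of the form $\F^tp$ with $p=(\omega,z)\in\Sigma$ and $-b\le t<\tau(z)$. Explicitly,
\begin{equation}\label{eq:box}
\F^tp=\begin{cases}
\big(\omega,\ b+t,\ z+t\,\hat r(x)/b\big), & -b\le t\le 0,\\
\big(\omega,\ b+(1-b)t/\tau(z),\ (g_i^t(z_i))_i\big), & 0\le t<\tau(z).
\end{cases}
\end{equation}
In the coordinates $(p,t)$, the flow is the suspension of $T$ with return time $b+\tau$. If $p=(x,y,z)$ and $p'=(x',y',z')$ have $z,z'$ in one cell and $|x-x'|<\dist(x,0)$, then
\begin{equation}\label{eq:close}
\tau(z)=\tau(z')\quad\text{and}\quad
\dist(\F^tp,\F^tp')\le \mathrm{const}\,|p-p'|\quad\text{for }-b\le t\le\tau(z).
\end{equation}

\subsection{Technical assumptions}

There are closed arcs $I_i^-$ centered at $0$ and $I_i^+$ centered at $\frac12$, and a number $c\in(0,1)$, such that for $t\in[1-b,\tau_{\max}]$:
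\begin{itemize}
\item[(A1)] $(g_i^t)'>\Lambda$ on $I_i^+$, and $(g_i^t)'\le c$ on $I_i^-$;
\item[(A2)] $g_i^t(I_i^+)\supset\T\setminus I_i^-$.
\end{itemize}
Put $d_i=\dist(\partial I_i^-,\partial g_i^{1-b}(I_i^+))$. There are $\eps,c'>0$ such that:
\begin{itemize}
\item[(A3)] $r_i'\ge\eps^{-1}$ wherever $r_i\in(d_i,1-d_i)$;
\item[(A4)] $r_i'>c'$ everywhere.
\end{itemize}

By (A1), the arcs $I_i^\pm$ are disjoint. The arc $g_i^{1-b}(\T\setminus I_i^+)$ therefore contains the sink and not the source, so it is forward invariant. By (A2) and the definition of $d_i$, its closed $d_i$-neighborhood lies in $I_i^-$. Hence
\begin{equation}\label{eq:kick}
z_i\notin I_i^+,\quad t\ge 1-b,\quad |s|\le d_i\quad\Longrightarrow\quad g_i^t(z_i)+s\in I_i^-.
\end{equation}

\begin{remark}
On two points we state the hypotheses as \cite{TY} uses them. First, the text of (A3) in the arXiv version reads ``except where'' for ``wherever''. This is a slip: the accompanying figure, the example, and the proof in its Sect.~4.3 all use the condition above. Second, \cite{TY} leaves implicit that the expanding eigenvalue is positive. The parametrization in its Sect.~4.1 and the monotonicity in its Sect.~4.2 depend on this. Neither that proof nor ours addresses the eigenvalue $-e^\lambda$.
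\end{remark}

\section{Statement of the main results}

\begin{definition}
The \emph{basin} of an invariant probability measure $\mu$ is the set of $q\in M$ such that $\frac1t\int_0^t h(\F^sq)\,ds\to\int h\,d\mu$ as $t\to\infty$, for all continuous $h$. We call $\mu$ \textbf{physical} if its basin has positive volume.
\end{definition}

Let $N,\kappa\ge1$ be arbitrary. Our conditions on the other constants are
\begin{equation}\label{eq:const}
\Lambda>N+1,\qquad \eps\le\frac{1-c}{NC},\qquad\text{where}\quad
C=\frac{4\kappa N(N+1)}{1-(N+1)/\Lambda}.
\end{equation}

\begin{theorem}\label{thm:phys}
If \textup{(A1)--(A4)} and \eqref{eq:const} hold, then $\F^t$ has a physical measure $\mu$.
\end{theorem}

For $q\in M$, let $\W^u(q)$ be the set of $q'$ such that, for some $s\in\R$, the distance from $\F^{-t}q$ to $\F^{s-t}q'$ tends to zero exponentially as $t\to\infty$.

\begin{definition}
An invariant probability measure is an \textbf{SRB measure} if
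\begin{itemize}
\item[(i)] there is a positive Lyapunov exponent almost everywhere;
\item[(ii)] almost every $q$ has a local weak unstable manifold, and $\W^u(q)$ is the union of the images of those along its orbit;
\item[(iii)] for every measurable partition subordinate to the manifolds $\W^u$, the conditional measures have densities.
\end{itemize}
\end{definition}

All we use about a subordinate partition is that, for almost every $q$, the atom of $q$ is a Borel subset of $\W^u(q)$ of positive leaf volume.

\begin{theorem}\label{thm:srb}
Under the same hypotheses, $\mu$ can be chosen to be an ergodic SRB measure. It has one positive Lyapunov exponent, $N+1$ negative ones, and the zero exponent of the flow direction.
\end{theorem}

These are the two theorems of \cite[Sect.~3.1]{TY}. The thresholds whose existence is asserted there can be taken to be $\lambda(N)=\log(N+2)$ and $\eps(N,\lambda,g_i^t,\kappa)=(1-c)/(NC)$. For $N=2$, the condition $\Lambda>3$ is the one used in \cite{TY}.

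From ergodic theory we use only textbook facts. These are the theorems of Birkhoff and Poincar\'e, ergodic decomposition, and the existence, uniqueness and transitivity of conditional measures \cite{VO}. To list the exponents we also use Oseledets' theorem, with this standard consequence: over an invertible ergodic system, a block triangular cocycle that is bounded and has bounded inverse has the exponents of its diagonal blocks, counted with multiplicity.

\section{An estimate for pushed-forward mass}

\subsection{Setup and main proposition}

For $u\in(0,1)$ and $n\ge0$, let
\[
\gamma_n(u)=T^n(u\ev,r(u))=(\Lambda^nu\,\ev,\ \psi_n(u)).
\]
With $\psi_{-1}\equiv0$, the fiber coordinate $\psi_n=(\psi_n^1,\dots,\psi_n^N)$ satisfies
\begin{equation}\label{eq:rec}
\psi_n(u)=G(\psi_{n-1}(u))+r(\Lambda^nu),\qquad n\ge0.
\end{equation}
We show that these curves put little mass near $S$, and that $G$ contracts on average along them.

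\begin{proposition}\label{prop:mass}
For all $n\ge0$ and $s>0$,
\[
\Leb\{u:\dist(\psi_n(u),S)<s\}\le\frac{2NC}{c'}\,s,
\qquad
\int_0^1L(\psi_n(u))\,du\le\frac{1+c}2 .
\]
\end{proposition}

\subsection{Pieces of the iterated curve}

\begin{lemma}\label{lem:pieces}
For each $n\ge0$, one can remove finitely many points from $(0,1)$ so as to leave $P_n\le C\Lambda^n$ open intervals, called \emph{$n$-intervals}, with the following properties. On each of them $\psi_n$ is $C^1$ and stays in one cell, $(\psi_n^i)'\ge c'\Lambda^n$ for all $i$, and
\begin{equation}\label{eq:steep}
\psi_n^i(u)\notin I_i^-\quad\Longrightarrow\quad(\psi_n^i)'(u)\ge\Lambda^n/\eps .
\end{equation}
\end{lemma}

\begin{proof}
At most $2\kappa N\lceil\Lambda^n\rceil\le4\kappa N\Lambda^n$ points $u\in(0,1)$ satisfy $r(\Lambda^nu)\in S$. For $n=0$ we cut at these points, so that $P_0\le2\kappa N+1\le C$.

For $n\ge1$, first cut the $(n-1)$-intervals at these points. On each resulting interval $\tau=\tau(\psi_{n-1})$ is constant. By \eqref{eq:rec}, $\psi_n^i$ is the sum of two strictly increasing $C^1$ functions, each confined to $(0,\frac12)$ or to $(\frac12,1)$. Their sum in $\R$ stays in an interval $(\frac j2,\frac j2+1)$ with $j\in\Z$, and this interval contains only one multiple of $\frac12$. So at most $N$ further cuts in each interval ensure that $\psi_n$ avoids $S$. By induction and the choice of $C$,
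\[
P_n\le(N+1)\big(P_{n-1}+4\kappa N\Lambda^n\big)\le C\Lambda^n .
\]

Differentiating \eqref{eq:rec} gives
\[
(\psi_n^i)'=(g_i^\tau)'(\psi_{n-1}^i)\,(\psi_{n-1}^i)'+\Lambda^n r_i'(\Lambda^nu).
\]
The first term is nonnegative and the second exceeds $c'\Lambda^n$. Now suppose $\psi_n^i(u)\notin I_i^-$. If $\psi_{n-1}^i(u)\in I_i^+$, the first term is at least $\Lambda\cdot\Lambda^{n-1}/\eps$, by (A1) and induction. Otherwise, and in particular when $n=0$, \eqref{eq:kick} forces $r_i(\Lambda^nu)\in(d_i,1-d_i)$. The second term is then at least $\Lambda^n/\eps$ by (A3).
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
On an $n$-interval, $\psi_n^i$ moves within a half circle at speed at least $c'\Lambda^n$. It is therefore within $s$ of $\{0,\frac12\}$ on a set of length at most $2s/(c'\Lambda^n)$. Summing over $i$ and over the intervals gives the first bound.

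For the second, (A1) and \eqref{eq:steep} give on each $n$-interval, with $\tau=\tau(\psi_n)$,
\[
L(\psi_n)\le c+\eps\Lambda^{-n}\sum_{i=1}^N\big(g_i^\tau\circ\psi_n^i\big)' .
\]
Each $g_i^\tau\circ\psi_n^i$ stays in a half circle, so it increases by at most $\frac12$ across the interval. Thus $\int_0^1L(\psi_n)\,du\le c+\eps NC/2\le(1+c)/2$.
\end{proof}

\section{A candidate measure}

\subsection{Limit points of the pushed-forward measures}

\begin{proposition}\label{prop:nu}
There is an ergodic $T$-invariant probability measure $\nu$ with
\[
\pi_*\nu=\Leb,\qquad \log\dist(z,S)\in L^1(\nu),\qquad \int L\,d\nu<1 .
\]
\end{proposition}

\begin{proof}
Let $\bar\nu$ be a weak$^*$ limit point of $\frac1n\sum_{j<n}(\gamma_j)_*\Leb$. The first bound in Proposition \ref{prop:mass} concerns open sets, so it passes to $\bar\nu$. Hence $\bar\nu(\T^2\times S)=0$ and $\log\dist(z,S)\in L^1(\bar\nu)$. The functions $L$ and $h\circ T$, for $h$ continuous, are bounded and are continuous off this null set. Their integrals therefore pass to the limit, which shows that $\int L\,d\bar\nu<1$ and that $\bar\nu$ is invariant.

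Since $\alpha$ is irrational, each nontrivial character of $\T^2$ is nontrivial on $\R\ev$, so its average along $\pi\circ\gamma_n$ tends to zero. Thus $\pi_*\bar\nu=\Leb$. As $\Leb$ is ergodic for $A$, almost every ergodic component of $\bar\nu$ projects to $\Leb$. Almost every component integrates $\log\dist(z,S)$, and a set of components of positive measure gives $L$ an integral less than $1$. Choose one with all three properties.
\end{proof}

Let $\mu$ be the normalization of $\nu\times dt$ in the coordinates \eqref{eq:box}. Being the suspension of $\nu$, it is invariant and ergodic for $\F^t$. This is the measure in both theorems. Assumptions (A1)--(A4) and \eqref{eq:const} will not be needed again.

\subsection{Lyapunov exponents}

\begin{corollary}\label{cor:exp}
The exponents of $(\F^t,\mu)$ are as stated in Theorem \ref{thm:srb}.
\end{corollary}

\begin{proof}
The matrix $DT$ is block triangular with diagonal blocks $A$ and $DG$. Its exponents are therefore $\lambda$, $-\lambda$, and $N$ numbers not exceeding $\int\log L\,d\nu\le\log\int L\,d\nu<0$. Along almost every orbit the return time is locally constant, so in the coordinates $(p,t)$ the derivative of the flow after $n$ returns is $DT^n\oplus1$. By \eqref{eq:box}, these coordinates change norms by a bounded factor. The exponents of the flow are thus those of $T$ divided by $\int(b+\tau)\,d\nu$, together with $0$ in the flow direction.
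\end{proof}

\subsection{Trapping balls}

The next lemma makes the average contraction uniform by a change of scale in each fiber.

\begin{lemma}\label{lem:balls}
There are $\theta\in(0,1)$, a Borel set $\Gamma=T\Gamma$ of full $\nu$-measure, and a Borel function $R>0$ on $\Gamma$ such that for all $p=(x,y,z)\in\Gamma$:
\begin{itemize}
\item[(a)] $R(p)\le\frac12\min\{\dist(z,S),\dist(x,0)\}$;
\item[(b)] on the closed ball of radius $R(p)$ about $z$, the map $G$ has Lipschitz constant at most $\theta R(Tp)/R(p)$;
\item[(c)] $\frac1n\log R(T^{-n}p)\to0$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\beta>0$ and $\theta<1$ so that $\hat L(p)=L(z)+\beta$ has $\int\hat L\,d\nu<\theta$. Choose $\rho_0>0$ so that $|L(z)-L(z')|\le\beta$ whenever $z,z'$ lie in one cell and $|z-z'|\le\rho_0$. Put
\[
\rho(p)=\tfrac12\min\{\rho_0,\dist(z,S),\dist(x,0)\}.
\]
Then $G$ is $\hat L(p)$-Lipschitz on the closed $\rho(p)$-ball about $z$, and $\log\rho\in L^1(\nu)$ by Proposition \ref{prop:nu}. Define
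\[
R(p)=\inf_{n\ge0}\ \rho(T^np)\prod_{j=0}^{n-1}\frac{\theta}{\hat L(T^jp)} .
\]
By Jensen's inequality, $\int\log\hat L\,d\nu<\log\theta$. Birkhoff's theorem shows that, almost everywhere, the products grow exponentially while $\frac1n\log\rho(T^np)\to0$. So $R>0$ almost everywhere. The term $n=0$ gives $R\le\rho$, and the remaining terms give $\hat L R\le\theta\,R\circ T$. This proves (a) and (b).

The last inequality also shows that $\log R\circ T-\log R$ is bounded below. Its backward Birkhoff averages $\frac1n\big(\log R(p)-\log R(T^{-n}p)\big)$ therefore converge almost everywhere in $(-\infty,\infty]$. By Poincar\'e recurrence, $\log R(T^{-n}p)$ has a bounded subsequence, so the limit is $0$. Let $\Gamma$ consist of the points along whose whole orbit these conclusions hold.
\end{proof}

\section{Proof of the SRB and physical properties}

\subsection{Unstable manifolds of $(T,\nu)$}

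Let $W^u(p)$ be the set of $q\in\Sigma$ such that $|T^{-n}q-T^{-n}p|\to0$ exponentially. These sets partition $\Sigma$. Since $A$ is hyperbolic, each lies above a single unstable line.

\begin{lemma}\label{lem:unstable}
Through each $p\in\Gamma$ passes a $C^1$ curve $W^u_\loc(p)$, which is a graph over an open segment of the unstable line of $\pi p$. For any $q\in\Sigma$ above that line, the following are equivalent:
\begin{itemize}
\item[(i)] $q\in W^u(p)$;
\item[(ii)] for infinitely many $n\ge0$, the $z$-coordinates of $T^{-n}q$ and $T^{-n}p$ are at distance at most $R(T^{-n}p)$;
\item[(iii)] $T^{-n}q\in W^u_\loc(T^{-n}p)$ for all large $n$.
\end{itemize}
Moreover, $\dist(\F^{-t}q,\F^{-t}p)\to0$ exponentially for all $q\in W^u_\loc(p)$.
\end{lemma}

\begin{proof}
Write $p_n=T^{-n}p=(\omega_n,\zeta_n)$, $\omega_n=(x_n,y_n)$ and $R_n=R(p_n)$. Let $K=\max_{i,x}r_i'(x)\ge1$, and set
\[
\delta(p)=\frac{1-\theta}K\inf_{n\ge0}\Lambda^nR_n,
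\qquad\text{so that}\qquad
\Lambda^m\delta(p_m)=\frac{1-\theta}K\inf_{n\ge m}\Lambda^nR_n .
\]
By Lemma \ref{lem:balls}(c), $\delta(p)>0$ and the nondecreasing sequence $\Lambda^m\delta(p_m)$ grows exponentially.

For $|u|<\delta(p)$ we look for a backward orbit of the form
\[
q_n=(\omega_n+\Lambda^{-n}u\,\ev,\ \zeta_n+R_nv_n),\qquad v_n\in\R^N,\quad |v_n|\le1 .
\]
The condition $Tq_{n+1}=q_n$ reads
\begin{equation}\label{eq:fix}
v_n=\frac{G(\zeta_{n+1}+R_{n+1}v_{n+1})-G(\zeta_{n+1})}{R_n}
+\frac{r(x_n+\Lambda^{-n}u)-r(x_n)}{R_n},
\end{equation}
with differences computed using continuous lifts. By Lemma \ref{lem:balls}(b), the first term is a $\theta$-Lipschitz function of $v_{n+1}$ vanishing at $0$. The second has norm at most $(1-\theta)|u|/\delta(p)$. So the right side defines a contraction of the closed unit ball in the space $\ell^\infty$ of bounded sequences $(v_n)_{n\ge0}$. Its unique fixed point satisfies
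\begin{equation}\label{eq:size}
\|v(u)\|_\infty\le|u|/\delta(p)<1 .
\end{equation}

The second derivatives of the two terms in \eqref{eq:fix} are $O(R_{n+1}^2/R_n)$ and $O(\Lambda^{-2n}/R_n)$. Both are bounded in $n$, since $R_{n+1}/R_n\le\theta/\inf L$ and $\delta(p)>0$. The contraction is therefore $C^1$ in $(u,v)$, and $v(u)$ is $C^1$ by the implicit function theorem. Define $W^u_\loc(p)=\{q_0(u):|u|<\delta(p)\}$.

The tail $(v_n)_{n\ge m}$ is the fixed point associated with $p_m$ and $\Lambda^{-m}u$. Hence \eqref{eq:size} gives $|v_m|\le|u|/(\Lambda^m\delta(p_m))$, and $|q_m-p_m|\to0$ exponentially. Thus $W^u_\loc(p)\subset W^u(p)$ for all $p\in\Gamma$, which proves (iii)$\Rightarrow$(i). Since $\Lambda^{-n}|u|<R_n$, Lemma \ref{lem:balls}(a) lets us apply \eqref{eq:close} to each pair $p_n,q_n$. This proves the assertion about the flow.

Lemma \ref{lem:balls}(c) gives (i)$\Rightarrow$(ii). Finally, assume (ii) and write $\pi q=\pi p+u\ev$. For every large $m$ we have $|u|<\Lambda^m\delta(p_m)$. Then for $n\ge m$, the right side of \eqref{eq:fix} has norm at most $1$ whenever $|v_{n+1}|\le1$. The inequality in (ii) thus passes from $n+1$ to $n$, so it holds for all $n\ge m$. By uniqueness of the fixed point, $T^{-m}q\in W^u_\loc(p_m)$.
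\end{proof}

\subsection{Counting unstable manifolds}

The following proposition takes the place of the entropy argument.

\begin{proposition}\label{prop:finite}
After an invariant null set is removed from $\Gamma$, the points of $\Gamma$ above any one unstable line lie in finitely many of the sets $W^u(p)$.
\end{proposition}

\begin{proof}
Choose $a>0$ with $\nu\{R\ge a\}>0$. Choose a Borel set $E\subset\{R\ge a\}$ of positive measure whose $z$-coordinates form a set of diameter at most $a$. By Birkhoff's theorem, we may assume that for every $p\in\Gamma$ the set
\[
\mathcal N(p)=\{n\ge0:T^{-n}p\in E\}
\]
has density $\nu(E)$. Let $p,q\in\Gamma$ lie above the same line. If $\mathcal N(p)\cap\mathcal N(q)$ is infinite, then Lemma \ref{lem:unstable}(ii) holds, and $W^u(p)=W^u(q)$. So $k$ such points on distinct unstable manifolds give $k$ sets of density $\nu(E)$ with pairwise finite intersections. Hence $k\le1/\nu(E)$.
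\end{proof}

\subsection{SRB and physical measures for the flow}

\begin{proof}[Proof of Theorem \ref{thm:srb}]
We know that $\mu$ is ergodic, and Corollary \ref{cor:exp} gives its exponents.

\smallskip\noindent
\emph{Unstable manifolds.} For $p\in\Gamma$ we have
\begin{equation}\label{eq:weak}
\W^u(p)=\bigcup_{t\in\R}\F^tW^u(p)=\bigcup_{n\ge0}\,\bigcup_{t\in\R}\F^tW^u_\loc(T^{-n}p).
\end{equation}
Indeed, the flow has bounded speed and $\dot w$ is bounded below by a positive constant. So exponentially asymptotic backward orbits cross $\Sigma$ at exponentially close points, and the first set lies in the second. By Lemma \ref{lem:unstable}, the second lies in the third and the third in the first.

Under \eqref{eq:box}, the curve $W^u_\loc(p)$ sweeps out a surface that is $C^1$ apart from a crease along $\Sigma$. These surfaces are the local weak unstable manifolds. Each $T^n$, $n\in\Z$, is pieced together from finitely many diffeomorphisms, so $\W^u(p)$ is covered by countably many $C^1$ surfaces. Its leaf volume is area, that is, two-dimensional Hausdorff measure, and is $\sigma$-finite.

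\smallskip\noindent
\emph{Densities.} Take $x,y,w\in[0,1)$, and let $\eta$ be the partition of $M$ into level sets of $y-\alpha x$. Its atoms are the sets $J\times[0,1)\times\T^N$, where $J$ is a segment of an unstable line crossing the unit square. Denote the conditional measures of $\mu$ by $\mu^\eta_q$, and let $\Pi:M\to M_f$ be the projection.

By \eqref{eq:box} and $\pi_*\nu=\Leb$, the measure $\Pi_*\mu$ is absolutely continuous. The measures $\Pi_*\mu^\eta_q$ are its conditional measures on the rectangles $J\times[0,1)$, so they have densities by Fubini's theorem. Since $\Pi$ is Lipschitz, it sends sets of zero area to sets of zero area. Consequently,
\begin{equation}\label{eq:null}
\text{for $\mu$-a.e.\ $q$, the measure $\mu^\eta_q$ vanishes on every set of zero area.}
\end{equation}

Now let $\xi$ be a measurable partition subordinate to the manifolds $\W^u$. We restrict attention to the full measure set of points $q$ on orbits through $\Gamma$ for which $\xi(q)$ is a Borel subset of $\W^u(q)$ of positive area. By Proposition \ref{prop:finite}, an atom of $\eta$ meets finitely many unstable manifolds. By $\sigma$-finiteness, each of these contains only countably many atoms of $\xi$. Conversely, by \eqref{eq:weak}, an atom of $\xi$ lies above countably many unstable lines, so it meets countably many atoms of $\eta$.

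Thus $\xi\vee\eta$ divides each atom of $\eta$, and each atom of $\xi$, into countably many parts. By transitivity of conditional measures, the measures $\mu_q^{\xi\vee\eta}$ are normalized restrictions of the $\mu_q^\eta$, and the $\mu_q^\xi$ are countable convex combinations of them. So $\mu^\xi_q$ inherits \eqref{eq:null}, and it has a density by the Radon--Nikodym theorem.
\end{proof}

\begin{remark}
A subordinate partition is easy to exhibit. By Lemma \ref{lem:unstable} and its proof, $W^u(p)$ has exactly one point above each point of its unstable line. If $J\ni\pi p$ is a segment as above, the point of $W^u(p)$ over the midpoint of $J$ depends measurably on $p\in\Gamma$, as it is obtained by iterating \eqref{eq:fix}. The sets $W^u(p)\cap\pi^{-1}J$ therefore form a measurable partition mod $0$, and so do the surfaces they sweep out under \eqref{eq:box}.
\end{remark}

The physical property needs only the trapping balls.

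\begin{proof}[Proof of Theorem \ref{thm:phys}]
The basin $U$ of $\mu$ is a flow-invariant Borel set. It has full $\mu$-measure by Birkhoff's theorem, so it contains $\nu$-almost every point of $\Sigma$. Let $p=(\omega,z)\in U\cap\Gamma$, and let $q=(\omega,z')$ with $|z'-z|\le R(p)$. The two orbits receive the same rotations, so Lemma \ref{lem:balls}(b) gives by induction
\[
|T^nq-T^np|\le\theta^nR(T^np)\le\theta^n\qquad(n\ge0).
\]
By Lemma \ref{lem:balls}(a) and \eqref{eq:close}, the orbits have the same return times and $\dist(\F^tq,\F^tp)\to0$. Hence $q\in U$.

Since $\pi_*\nu=\Leb$, it follows that $U$ meets Lebesgue almost every fiber $\{\omega\}\times\T^N$ of $\Sigma$ in a set of positive measure. By Fubini's theorem, $U\cap\Sigma$ has positive measure in $\Sigma$. By \eqref{eq:box} and invariance, $U$ has positive volume in $M$.
\end{proof}

\end{document}
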